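# The Number of Solutions of $X^k=0$ in Triangular Matrices of Every Classical Type Over a Finite Field

Claude

*Autonomous unpublished manuscript*

**Abstract:** For every $k$ and $q$, we count the upper triangular solutions of $X^k=0$ over $GF(q)$ by a signed sum of multinomial coefficients times powers of $q$. We do the same in every symplectic, orthogonal and unitary Lie algebra, characteristic $2$ included. The case $k=2$, with no form, was conjectured by Kirillov and Melnikov [KM] and proved by Ekhad and Zeilberger [EZ].

**Theorem:** Let $n,k\ge1$ and let $q$ be a prime power. For $v\in\mathbb Z^k$ put $|v|=v_1+\dots+v_k$ and
$$
\varepsilon(v)=\prod_{1\le i<j\le k}\frac{\sin\frac{\pi(v_i-v_j+j-i)}{k+1}}{\sin\frac{\pi(j-i)}{k+1}},\qquad
E(v)=\frac1{k+1}\left[\binom{|v|}2+\sum_{i=1}^k\left(\binom{v_i}2-(i-1)v_i\right)\right].
$$
The sums below run over $v\in\mathbb Z_{\ge0}^k$ with $|v|=n$. Each $\varepsilon(v)$ is $0$ or $\pm1$, and $E(v)$ is an integer when $\varepsilon(v)\ne0$.

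**(a)** The equation $X^k=0$ has exactly
$$
\sum_v\varepsilon(v)\binom{n}{v_1,\dots,v_k}\,q^{\binom n2-E(v)}
$$
solutions in $n\times n$ upper triangular matrices over $GF(q)$.

**(b)** In $\mathfrak{sp}_{2n}(q)$, $\mathfrak{so}_{2n+1}(q)$ and $\mathfrak{so}^+_{2n}(q)$, its number of upper triangular solutions is
$$
\sum_v\varepsilon(v)\binom{n}{v_1,\dots,v_k}\,q^{N-2E(v)-v_{>a}},\qquad v_{>a}:=v_{a+1}+\dots+v_k,
$$
with $N$ and $a$ as in the table. For $\mathfrak{so}^-_{2n}(q)$, multiply each term by $1-2v_{>a}/n$.

| | $N$ | $a$ ($q$ odd) | $a$ ($q$ even) |
|---|---|---|---|
| $\mathfrak{sp}_{2n}$ | $n^2$ | $\lfloor k/2\rfloor$ | $\lfloor k/2\rfloor$ |
| $\mathfrak{so}_{2n+1}$ | $n^2$ | $\lceil k/2\rceil-1$ | $k-1$ |
| $\mathfrak{so}^\pm_{2n}$ | $n^2-n$ | $\lceil k/2\rceil$ | $k$ |

**(c)** In $\mathfrak u_n(q)$, with $l=\lfloor n/2\rfloor$, the number is
$$
(-1)^lq^{\binom n2}\sum_v\varepsilon(v)\binom{l}{\lfloor v_1/2\rfloor,\dots,\lfloor v_k/2\rfloor}(-q)^{-E(v)},
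$$
where $v$ is now allowed at most one odd entry.

In (b) and (c) the basis is adapted to a maximal isotropic flag, so the upper triangular nilpotent elements form the nilradical of a Borel subalgebra. In the orthogonal case the defining condition is $\beta(Xu,u)=0$ for all $u$, where $\beta$ is the polar form of the quadratic form.

For $k=2$ we have $\varepsilon(v)=1,1,0,-1,-1,0$ as $v_1-v_2\equiv0,1,\dots,5\pmod 6$, and (a) becomes the formula of [EZ]. For $k=3$ and $n=4$, (a) gives $3q^5-3q^4+q^3$. For $k=2$ in $\mathfrak{sp}_6(q)$, (b) gives $3q^6-q^5-q^4$.

**Proof:** Triangular matrices of a single Jordan type have been counted by recursions and by sums over tableaux; see [B], [Y], [KT], [BMRS]. To our knowledge, the total over all types with $X^k=0$ had been evaluated only for $k=2$ and with no form, in [EZ] and, for block triangular matrices, in [BMRS]. We attach a polynomial to each Jordan type and obtain the totals by applying one linear functional, at three values of its parameter.¹

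Put $t=1/q$. Until part (c), $\lambda$ is a partition with parts at most $k$, and $\mu=(\mu_1,\dots,\mu_k)$ is its conjugate. With $c_+=\max(c,0)$, set
$$
\eta(\lambda)=\sum_{i<j}\min(\lambda_i,\lambda_j)=\sum_i\binom{\mu_i}2,\qquad
\varphi(\lambda)=\sum_{i<j}(\lambda_i+\lambda_j-k)_+ .
$$

Let $W_\mu=P_\mu(x_1,\dots,x_k;t,0)$ be the Macdonald polynomial with second parameter $0$. The rule $W_{\mu+(1,\dots,1)}=x_1\cdots x_kW_\mu$ extends it to all weakly decreasing $\mu\in\mathbb Z^k$. Order $\mathbb Z^k$ by dominance: $v\le v'$ if $|v|=|v'|$ and no partial sum of $v$ exceeds the corresponding one of $v'$.

We use the following from [M, VI (4.7), (9.5)], valid for any $0<t<1$. The polynomial $W_\mu$ is symmetric, contains $x^\mu$ with coefficient $1$, and contains only monomials $x^v$ with $v\le\mu$. The $W_\mu$ are an orthogonal basis of the real symmetric Laurent polynomials for the positive definite product
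$$
\langle f,g\rangle=CT\Big[f(x)\,g(x^{-1})\prod_{i\ne j}(x_i/x_j;t)_\infty\Big].\tag{Ian}
$$
Here $CT$ is the constant term and $(y;t)_\infty=\prod_{i\ge0}(1-yt^i)$.

We also use a theorem of Karp and Thomas [KT, Theorem 1.4]. Let $A$ be a nilpotent $m\times m$ matrix of Jordan type $\lambda$. The number of chains $0=F_0\subseteq\dots\subseteq F_k=GF(q)^m$ with $\dim F_s/F_{s-1}=v_s$ and $AF_s\subseteq F_{s-1}$ is
$$
q^{\eta(\lambda)-\sum_s\binom{v_s}2}\,[x^v]W_\mu .\tag{Steven–Hugh}
$$
If $A^k\ne0$, there are no such chains.

Let $\Gamma$ be a set of positions $(i,j)$, $1\le i<j\le m$, which together with $(i,j)$ contains every $(i',j')$ with $i\le i'<j'\le j$. Let $\mathfrak a_\Gamma$ consist of the strictly upper triangular matrices that vanish on $\Gamma$. For a word $w\in\{1,\dots,k\}^m$, let $\mathrm{asc}(w)$ count the $(i,j)\in\Gamma$ with $w_i<w_j$. The theorem needs only $\Gamma=\emptyset$. The first lemma is a variant of results in [G] and [BMRS].

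**Lemma 1:** If $\lambda$ denotes the Jordan type of $A$, then
$$
\sum_{A\in\mathfrak a_\Gamma,\ A^k=0}q^{\eta(\lambda)}W_\mu=q^{\binom m2}\sum_w t^{\mathrm{asc}(w)}x_{w_1}\cdots x_{w_m}.\tag{Lucas}
$$
For $\Gamma=\emptyset$ the right side is $q^{\binom m2}p_1^m$, where $p_r=x_1^r+\dots+x_k^r$.

**Proof:** Fix $v$, and count pairs consisting of an $A\in\mathfrak a_\Gamma$ and a chain as above. The invertible upper triangular matrices normalize $\mathfrak a_\Gamma$. By the Bruhat decomposition, each of their orbits on chains contains exactly one chain $F_s=\mathrm{span}\{e_i:w_i\le s\}$, where $w$ has $v_s$ letters $s$. That orbit has $q^{\#\{i<j:\,w_i>w_j\}}$ elements.

For this chain, $A_{ij}$ is free if $i<j$, $(i,j)\notin\Gamma$ and $w_i<w_j$, and is zero otherwise. So the orbit contributes
$$
q^{\#\{i<j:\,w_i\ne w_j\}-\mathrm{asc}(w)}=q^{\binom m2-\sum_s\binom{v_s}2-\mathrm{asc}(w)}
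$$
pairs. Comparing with (Steven–Hugh) gives the coefficient of $x^v$ in (Lucas). ∎

Let $\delta=(k-1,\dots,1,0)$, and let $D$ be Weyl's symmetrizer,
$$
Df=\sum_{\sigma\in \mathfrak S_k}\sigma\Big(f\Big/\prod_{i<j}(1-x_j/x_i)\Big).
$$
It fixes symmetric Laurent polynomials and commutes with multiplication by them. It kills $x^v$ if $v+\delta$ has a repeated entry. Otherwise
$$
Dx^v=\mathrm{sgn}(\sigma)\,s_\nu,\quad\text{where }\sigma(v+\delta)=\nu+\delta\text{ is decreasing},\tag{Hermann}
$$
and $s_\nu$ is the Schur polynomial. For $0\le r\le k$, put $\omega_r=(1^r,0^{k-r})$ and
$$
S_rf=f(x_1,\dots,x_r,tx_{r+1},\dots,tx_k).
$$
In the next lemma, the case $u=0$ is Macdonald's eigenvalue equation, and $u=1$ is the raising operator of [KN] and [DK]. One argument proves both.

**Lemma 2:** For $u=0,1$,
$$
D\big((x_1\cdots x_r)^uS_rW_\mu\big)=t^{\mu_{>r}}\,W_{\mu+u\omega_r}.\tag{Anatol}
$$

**Proof:** For $u\in\{-1,0,1\}$ put $R_uf=D((x_1\cdots x_r)^uS_rf)$. The vector $u\omega_r+\delta$ is weakly decreasing. So for every monomial $x^v$ of $W_\mu$ and every $\sigma$,
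$$
\sigma(v+u\omega_r+\delta)\le\mu+u\omega_r+\delta .
$$
By (Hermann), $R_uW_\mu$ is therefore a combination of the $W_\nu$ with $\nu\le\mu+u\omega_r$. If $u\ge0$, equality forces $\sigma=1$ and $v=\mu$, so $W_{\mu+u\omega_r}$ has coefficient $t^{\mu_{>r}}$.

For symmetric $f$ and $g$, (Ian) gives
$$
\langle R_uf,g\rangle=k!\;CT\Big[(x_1\cdots x_r)^u\,(S_rf)(x)\,g(x^{-1})\prod_{i<j}(x_i/x_j;t)_\infty(tx_j/x_i;t)_\infty\Big].
$$
Substitute $x_i\mapsto1/x_{r+1-i}$ for $i\le r$, and $x_j\mapsto1/(tx_{k+r+1-j})$ for $j>r$. This preserves the constant term and the last product. It turns $S_rf$ into $f(x^{-1})$, turns $g(x^{-1})$ into $S_rg$, and inverts $x_1\cdots x_r$. Hence $\langle R_uf,g\rangle=\langle f,R_{-u}g\rangle$.

So if $W_\nu$ occurs in $R_uW_\mu$, then $W_\mu$ occurs in $R_{-u}W_\nu$. This gives both $\nu\le\mu+u\omega_r$ and $\mu\le\nu-u\omega_r$, whence $\nu=\mu+u\omega_r$. ∎

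For $z\ne0$, define a linear functional on polynomials by
$$
L_z(x^v)=\varepsilon(v)z^{E(v)},
$$
read as $0$ when $\varepsilon(v)=0$. It has two symmetries, the second involving the Knop–Sahi shift.

**Lemma 3:** The assertions of the theorem about $\varepsilon$ and $E$ hold. Moreover $L_z\circ D=L_z$, and for every polynomial $f$ and $0\le r\le k$,
$$
L_z\big(x_1\cdots x_r\,f(x_{r+1},\dots,x_k,x_1,\dots,x_r)\big)=L_z\big(f(x_1,\dots,x_{k-r},zx_{k-r+1},\dots,zx_k)\big).\tag{Friedrich}
$$

**Proof:** As a function of $b=v+\delta$, $\varepsilon$ is antisymmetric. Also $E$ is symmetric in $b$, because
$$
\binom{v_i}2-(i-1)v_i=\binom{b_i-k+1}2-\binom{i}2.
$$
Let $\tilde v=(v_k+1,v_1,\dots,v_{k-1})$. Then $\tilde v+\delta=(b_k+k+1,b_1,\dots,b_{k-1})-(1,\dots,1)$. Since $\sin(\pi-y)=\sin y$, we get $\varepsilon(\tilde v)=\varepsilon(v)$. Further,
$$
(k+1)\big(E(\tilde v)-E(v)\big)=|v|+v_k-(|v|-v_k)+(k-1)v_k=(k+1)v_k .
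$$
Thus $E(\tilde v)=E(v)+v_k$.

Suppose $v\ge0$, $v\ne0$ and $\varepsilon(v)\ne0$. Sorting $v+\delta$ replaces $v$ by a partition $\nu$ with $\nu_1\ge1$, and $\nu$ is the shift of $(\nu_2,\dots,\nu_k,\nu_1-1)$. Since $\varepsilon(0)=1$ and $E(0)=0$, induction on $|v|$ gives $\varepsilon(v)=\pm1$ and $E(v)\in\mathbb Z_{\ge0}$.

By (Hermann), $L_z$ equals $D$ followed by $s_\nu\mapsto\varepsilon(\nu)z^{E(\nu)}$. As $D^2=D$, we have $L_z\circ D=L_z$. Finally, shifting $r$ times proves (Friedrich) for $f=x^v$. ∎

These symmetries determine $L_z(W_\mu)$ at both $z=t$ and $z=t^2$.²

**Lemma 4:** For $0\le a\le k$,
$$
L_t(W_\mu)=t^{\eta(\lambda)},\qquad L_{t^2}(S_aW_\mu)=t^{\eta(\lambda)+\varphi(\lambda)+\mu_{>a}}.\tag{Ivan}
$$

**Proof:** Lemmas 2 and 3 give $L_z(S_aW_\mu)=t^{\mu_{>a}}L_z(W_\mu)$, so it suffices to evaluate $L_z(W_\mu)$. In (Friedrich) take
$$
f=W_\mu(tx_1,\dots,tx_{k-r},x_{k-r+1},\dots,x_k).
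$$
The left side is $L_z(x_1\cdots x_rS_rW_\mu)=t^{\mu_{>r}}L_z(W_{\mu+\omega_r})$. By homogeneity, the right side is $t^{|\mu|}L_t(W_\mu)$ when $z=t$, and $t^{|\mu|}L_{t^2}(S_{k-r}W_\mu)$ when $z=t^2$. Therefore
$$
L_t(W_{\mu+\omega_r})=t^{\mu_1+\dots+\mu_r}L_t(W_\mu),\qquad
L_{t^2}(W_{\mu+\omega_r})=t^{\mu_1+\dots+\mu_r+\mu_{>k-r}}L_{t^2}(W_\mu).
$$
Adding $\omega_r$ to $\mu$ inserts a part $r$ into $\lambda$. This raises $\eta$ by $\sum_j\min(\lambda_j,r)=\mu_1+\dots+\mu_r$, and raises $\varphi$ by $\sum_j(\lambda_j+r-k)_+=\mu_{>k-r}$. Induct on the number of parts, starting from $L_z(1)=1$. ∎

Applying $L_t$ to (Lucas), with $m=n$ and $\Gamma=\emptyset$, turns every summand on the left into $1$. **This proves (a).**

For (b), write the underlying space as $U\oplus V_0\oplus U^*$, where $U=GF(q)^m$ is totally isotropic and $V_0$ is anisotropic of dimension $d$. Then $(m,d)=(n,0)$ for $\mathfrak{sp}_{2n}$ and $\mathfrak{so}^+_{2n}$, $(n,1)$ for $\mathfrak{so}_{2n+1}$, and $(n-1,2)$ for $\mathfrak{so}^-_{2n}$. Let $J$ be the Gram matrix of $\beta$ on $V_0$. The nilradical consists of the $q^N$ matrices
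$$
X=\begin{pmatrix}A&-CJ&B\\0&0&C^T\\0&0&-A^T\end{pmatrix},
$$
which become upper triangular when the basis of $U^*$ is listed backwards. Here $A$ is strictly upper triangular and $C$ is any $m\times d$ matrix. The matrix $B$ is symmetric in the symplectic case and alternating in the orthogonal case.

If $q$ is even and $d=2$, then $J$ is nondegenerate and alternating, just as for a hyperbolic plane. The matrices for $\mathfrak{so}^-_{2n}$ are then those for $\mathfrak{so}^+_{2n}$. The two claimed formulas also agree, since $v_{>k}=0$. So we may assume that $q$ is odd when $d=2$.

**Lemma 5:** Fix $A$ with $A^k=0$, of Jordan type $\lambda$, and take $a$ from the table. The proportion of pairs $(B,C)$ for which $X^k=0$ is $t^{\varphi(\lambda)+\mu_{>a}}$ if $d\le1$, and $t^{\varphi(\lambda)+\mu_{>a}+2\mu_a}$ if $d=2$.

**Proof:** Put $H_k(B)=\sum_{i+j=k-1}A^iB(-A^T)^j$, with $H_0=0$. Block multiplication shows that $X^k=0$ if and only if
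$$
A^{k-1}C=0\quad\text{and}\quad H_k(B)=H_{k-1}(CJC^T).\tag{Camille}
$$
Change basis so that $U=\bigoplus_i GF(q)[x]/(x^{\lambda_i})$, with $A$ acting as $x$. Viewed in $U\otimes U$, the matrix $B$ is an array of elements
$$
B_{ij}(x,y)\in GF(q)[x,y]/(x^{\lambda_i},y^{\lambda_j}).
$$
Its transpose is the array $B_{ji}(y,x)$, and $H_k$ is multiplication by $h_k=\sum_{s=0}^{k-1}x^s(-y)^{k-1-s}$.

We first find the rank of $H_k$. Since $(x+y)h_k=x^k-(-y)^k=0$, we have $h_kB_{ij}(x,y)=h_kB_{ij}(x,-x)$. The elements $h_kx^s$ have distinct degrees, and are nonzero exactly when $s<\lambda_i+\lambda_j-k$. So $H_k(B)=0$ says that each $B_{ij}(x,-x)$ has no term of degree below $\lambda_i+\lambda_j-k$, a bound which is at most $\min(\lambda_i,\lambda_j)$.

For $i<j$, the element $B_{ij}$ is arbitrary and determines $B_{ji}$. These pairs give $\varphi(\lambda)$ independent conditions in all. For $i=j$ there are three cases.

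- If $B$ is symmetric, $B_{ii}$ ranges over the span of the $x^sy^s$ and $x^sy^u+x^uy^s$. Setting $y=-x$ yields exactly the even powers of $x$, giving $(\lambda_i-\lfloor k/2\rfloor)_+$ conditions.
- If $B$ is alternating and $q$ is odd, $B_{ii}$ ranges over the span of the $x^sy^u-x^uy^s$. These yield exactly the odd powers, giving $(\lambda_i-\lceil k/2\rceil)_+$ conditions.
- If $B$ is alternating and $q$ is even, $B_{ii}(x,-x)=0$, giving $0=(\lambda_i-k)_+$ conditions.

Since $\sum_i(\lambda_i-c)_+=\mu_{>c}$, the rank of $H_k$ is $\varphi(\lambda)+\mu_{>c}$, with $c=\lfloor k/2\rfloor$, $\lceil k/2\rceil$, $k$ respectively. This settles $d=0$.

It remains to find the proportion of $C$ for which (Camille) has a solution $B$. If $d=1$ and $q$ is even, then $J=0$ and the only condition is $A^{k-1}C=0$. The proportion is $t^{\mu_k}$, as required.

Now let $q$ be odd and $A^{k-1}C=0$. For any $m\times d$ matrix $F$, put $C'=C+\frac12AF$, so that $A^{k-1}C'=0$. Replacing $C$ by $C+AF$ changes $H_{k-1}(CJC^T)$ by
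$$
H_{k-1}(AFJC'^T+C'JF^TA^T)=H_k(FJC'^T-C'JF^T).
$$
Here we used $xh_{k-1}=h_k-(-y)^{k-1}$ and $yh_{k-1}=x^{k-1}-h_k$. The last argument is alternating, so solvability depends only on the columns of $C$ modulo $AU$.

We may therefore take the $i$-th component of $C$ to be a constant vector $c_i\in V_0$. Then $A^{k-1}C=0$ says that $c_i=0$ whenever $\lambda_i=k$. The $(i,j)$ entry of $H_{k-1}(CJC^T)$ is $\beta(c_i,c_j)h_{k-1}$. It has degree $k-2$, whereas all terms of $H_k(B)$ have degree at least $k-1$. So a solution exists exactly when all these entries vanish.

For $k\ge2$, this means $\beta(c_i,c_j)=0$ whenever $\lambda_i+\lambda_j\ge k$. As $V_0$ is anisotropic, the conditions on $C$ are together equivalent to $c_i=0$ whenever $2\lambda_i\ge k$. For $k=1$ the same description holds, because $C=0$. The proportion is thus $t^{d\mu_{\lceil k/2\rceil}}$. Multiplying by $t^{\operatorname{rank}H_k}$ gives the lemma. ∎

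For $d\le1$, Lemmas 5, 4 and 1 show in turn that the number of solutions is
$$
q^{N-\binom n2}\sum_At^{\varphi(\lambda)+\mu_{>a}}
=q^{N-\binom n2}\,L_{t^2}\Big(S_a\sum_Aq^{\eta(\lambda)}W_\mu\Big)
=q^NL_{t^2}(S_ap_1^n),
$$
which is the sum in (b). The case $d=2$ needs one more evaluation.

**Lemma 6:** Let $a=\lceil k/2\rceil$ and $\ell=x_1+\dots+x_a-t(x_{a+1}+\dots+x_k)$. Then
$$
L_{t^2}(\ell\,S_aW_\mu)=t^{2\mu_a}L_{t^2}(S_aW_\mu).
$$

**Proof:** Put $y_i=t^{\mu_i}$ and $y_0=0$, and let $\mu^{(i)}$ be $\mu$ with its $i$-th entry raised by $1$. Pieri's rule [M, VI (6.24)] reads
$$
p_1W_\mu=\sum_{i=1}^k(1-y_{i-1}/y_i)\,W_{\mu^{(i)}},\tag{Mario}
$$
where the coefficient vanishes if $\mu^{(i)}$ is not a partition. Since $(1-t)\ell=(1+t)S_ap_1-2tp_1$, (Mario) and (Anatol) give
$$
D(\ell\,S_aW_\mu)=t^{\mu_{>a}}\Big(\sum_{i\le a}-\;t\sum_{i>a}\Big)(1-y_{i-1}/y_i)\,W_{\mu^{(i)}}.
$$
Passing to $\mu^{(i)}$ lengthens a part of $\lambda$ from $i-1$ to $i$. This raises $\eta$ by $\mu_i$. It raises $\varphi$ by the number of other parts of size at least $k+1-i$, which is $\mu_{k+1-i}$ for $i\le a$ and $\mu_{k+1-i}-1$ for $i>a$. By (Ivan),
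$$
\frac{L_{t^2}(\ell\,S_aW_\mu)}{L_{t^2}(S_aW_\mu)}=\Big(\sum_{i\le a}-\sum_{i>a}\Big)(y_i-y_{i-1})\,y_{k+1-i}.
$$
For $i\le k-a$, the terms $i$ and $k+1-i$ combine to $y_iy_{k-i}-y_{i-1}y_{k+1-i}$. These telescope to $y_{k-a}y_a$, which is $y_a^2$ for even $k$. For odd $k$, the unpaired term $(y_a-y_{a-1})y_a$ brings the total to $y_a^2$ as well. ∎

So for $d=2$ the same computation, with $m=n-1$, gives $q^NL_{t^2}(\ell\,S_ap_1^{n-1})$ solutions. The coefficient of $x^v$ in $\ell\,S_ap_1^{n-1}$ is $\binom n{v_1,\dots,v_k}(1-2v_{>a}/n)\,t^{v_{>a}}$. **This proves (b).**

For (c) we pass to the group. Choose $\theta\in GF(q^2)$ with $\theta+\theta^q=1$. The map
$$
X\mapsto g=(1+\theta X)(1-\theta^qX)^{-1},\qquad\text{with inverse}\quad g\mapsto(g-1)(\theta+\theta^qg)^{-1},
$$
is a bijection from the nilradical onto the unipotent elements of the Borel subgroup $\mathcal B$ of $U_n(q)$. The matrices $X$ and $g-1$ have the same Jordan type.

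For all partitions $\lambda$ of $n$, define polynomials $G_\lambda$ by the Hall–Littlewood expansion in infinitely many variables,
$$
p_2^lp_1^{n-2l}=\sum_\lambda G_\lambda(z)P_\lambda(x;z).
$$
Put $b_\lambda(z)=\prod_i\prod_{j=1}^{m_i}(1-z^j)$, where $m_i$ is the multiplicity of $i$ in $\lambda$. We need two published facts.

- The unipotent elements of type $\lambda$ form one class of $U_n(q)$, with centralizer of order $q^{n+2\eta(\lambda)}b_\lambda(-t)$ [W].
- Each of them lies in $(-q)^{\eta(\lambda)}G_\lambda(-t)$ conjugates of $\mathcal B$. This is Ennola duality for the Green function of the maximal torus of $\mathcal B$ ([HS], [K]; for the normalization see [M, III (7.8)]).

Since $|\mathcal B|=q^{\binom n2}(q^2-1)^l(q+1)^{n-2l}$, double counting shows that the number sought is $q^{\binom n2}$ times the value at $z=-t$ of
$$
(1-z^2)^l(1-z)^{n-2l}\sum_{\lambda_1\le k}z^{\eta(\lambda)}\,G_\lambda(z)/b_\lambda(z).\tag{Veikko}
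$$

Macdonald's duality [M, VI (5.1)] says that the automorphism $p_r\mapsto(-1)^{r-1}p_r/(1-z^r)$ sends $P_\lambda(x;z)$ to $P_\mu(x;z,0)/b_\lambda(z)$. Apply it to the definition of $G_\lambda$ and restrict to $k$ variables, which removes the terms with $\lambda_1>k$. Then apply $L_z$. The proof of Lemma 4 works for any parameter in $(0,1)$, so (Veikko) equals
$$
(-1)^lL_z(p_2^lp_1^{n-2l})
$$
for $0<z<1$. Both are rational functions of $z$, so they agree at $z=-t$. Expanding $p_2^lp_1^{n-2l}$ in monomials gives (c), and the theorem is proved. ∎

**Corollary:** Part (a), and part (b) for $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n+1}$ and $\mathfrak{so}^+_{2n}$, also count the solutions whose upper left $n\times n$ block vanishes on $\Gamma$, once $\binom n{v_1,\dots,v_k}$ is replaced by $\sum_wq^{-\mathrm{asc}(w)}$. Here $w$ runs over the words with $v_s$ letters $s$ for each $s$. In particular, (a) extends to every ad-nilpotent ideal of the triangular matrices, including all parabolic nilradicals.

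**Proof:** Apply $L_t$, respectively $L_{t^2}\circ S_a$, to (Lucas) with the given $\Gamma$. ∎

---

¹ Alternating sums of the same shape as (a) arise from the resolution of the ideal of the $(k+1)$-equals arrangement, conjectured in [BGS] and constructed in [BNS]. We do not use that resolution.

² The first evaluation in (Ivan) is in substance known, as a form of Cherednik's Gaussian constant term identity [C], or of Sanderson's description of $W_\mu$ as a Demazure character [S]. We have not seen the second elsewhere.

**References**

[B] A. M. Borodin, *Limit Jordan normal form of large triangular matrices over a finite field*, Funct. Anal. Appl. **29** (1995), 279–281.

[BGS] C. Berkesch Zamaere, S. Griffeth and S. V Sam, *Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal*, Comm. Math. Phys. **330** (2014), 415–434.

[BMRS] M. Bardestani, K. Mallahi-Karai, S. Ram and H. Salmasian, *Counting $\mathbb F_q$-points of orbital varieties in ad-nilpotent ideals of type $A_n$*, arXiv:2503.15440.

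[BNS] C. Bowman, E. Norton and J. Simental, *Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras*, arXiv:1803.08736.

[C] I. Cherednik, *Difference Macdonald–Mehta conjecture*, Internat. Math. Res. Notices (1997), 449–467.

[DK] P. Di Francesco and R. Kedem, *Difference equations for graded characters from quantum cluster algebra*, Transform. Groups **23** (2018), 391–424.

[EZ] S. B. Ekhad and D. Zeilberger, *The number of solutions of $X^2=0$ in triangular matrices over $GF(q)$*, Electron. J. Combin. **3** (1996), R2.

[G] L. Gagnon, *A unipotent realization of the chromatic quasisymmetric function*, Algebra Number Theory **18** (2024).

[HS] R. Hotta and T. A. Springer, *A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups*, Invent. Math. **41** (1977), 113–127.

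[K] N. Kawanaka, *Generalized Gelfand–Graev representations and Ennola duality*, Adv. Stud. Pure Math. **6** (1985), 175–206.

[KM] A. A. Kirillov and A. Melnikov, *On a remarkable sequence of polynomials*, Sémin. Congr. **2** (1997), 35–42.

[KN] A. N. Kirillov and M. Noumi, *$q$-Difference raising operators for Macdonald polynomials and the integrality of transition coefficients*, arXiv:q-alg/9605005.

[KT] S. N. Karp and H. Thomas, *$q$-Whittaker functions, finite fields, and Jordan forms*, arXiv:2207.12590.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[S] Y. B. Sanderson, *On the connection between Macdonald polynomials and Demazure characters*, J. Algebraic Combin. **11** (2000), 269–275.

[W] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. **3** (1963), 1–62.

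[Y] M. Yip, *Rook placements and Jordan forms of upper-triangular nilpotent matrices*, arXiv:1703.00057.
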